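\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\der}{{\rm d}}
\newcommand{\Der}{{\mathcal D}}
\newcommand{\dz}{\wedge}
\newcommand{\tn}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\tL}{\widetilde{\mathcal L}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\vt}{\vartheta}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ex}{{\rm e}}
\newcommand{\Span}{{\rm Span}}

\begin{document}
\title[Type D Einstein-Maxwell fields without alignment]{The Goldberg-Sachs condition and type D Einstein-Maxwell fields without alignment}
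\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all Einstein-Maxwell fields of Petrov type D whose two principal null congruences are geodesic and shearfree, and whose non-null Maxwell field is not aligned with both of them. No symmetry is assumed. Every such field has a Killing spinor and a canonical complex homothety. The solutions are the Ovcharenko-Podolsk\'y metrics with their limits, the Israel-Wilson-Perj\'es metrics with two complex centres, a one-parameter self-similar family, and one isolated self-similar metric. A generic two-centre metric has only one Killing vector, which never happens in the vacuum or aligned case.

\vskip5pt\centerline{\small\textbf{MSC classification}: 83C20, 83C22, 83C60}
\vskip5pt\centerline{\small\textbf{Key words}: Goldberg-Sachs theorem, Petrov type D, non-aligned Maxwell fields}
\end{abstract}
\maketitle
\tableofcontents

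\section{Introduction}
By the Goldberg-Sachs theorem \cite{gs}, both principal null directions (PNDs) of a vacuum spacetime of Petrov type D are geodesic and shearfree. The sharp version of the theorem, due to Gover, Hill and Nurowski \cite{ghn} and going back to \cite{kt,rs}, says which non-vacuum spacetimes share this property:

\begin{theorem}
A PND of a type D spacetime is geodesic and shearfree if and only if the Cotton tensor vanishes on the corresponding totally null 2-planes.
\end{theorem}

In vacuum this property enabled Kinnersley \cite{kin} to list all type D metrics. The list extends to Einstein-Maxwell fields which are \emph{aligned}, meaning that both PNDs are also principal for the Maxwell field \cite{pd,dkm,gar}:

\begin{theorem}\label{al}
An aligned non-null Einstein-Maxwell field of type D with geodesic and shearfree PNDs has two commuting Killing vectors. It is locally a Pleba\'nski-Demia\'nski solution or a limit of such solutions.
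\end{theorem}

In this paper we remove the alignment assumption.

\begin{definition}
A smooth solution of the Einstein-Maxwell equations, with any cosmological constant, is a \emph{non-aligned Goldberg-Sachs field} if its Weyl tensor is of type D, both PNDs are geodesic and shearfree, the Maxwell field is non-null, and at least one PND is not principal for the Maxwell field.
\end{definition}

We use the signature $(+,-,-,-)$. A non-null Maxwell field is determined by the metric up to a constant duality rotation, so it is enough to list the metrics.

\begin{theorem}\label{main}
Near every point of an open dense set, the metric of a non-aligned Goldberg-Sachs field is one of the following.
\begin{itemize}
\item[(A)] \emph{Biquadratic metrics:}
$$g=\frac1\Pi\Big(2\alpha_1\der r+\frac{Q_0\alpha_1^2+P_0\alpha_2^2}{|B|^2}+\frac{|B|^2}{P_0}\der s^2\Big),\qquad \Pi>0>P_0 .$$
Here $\Pi=\sum_{i,j=0}^2\Pi_{ij}r^is^j$ is a real polynomial,
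\begin{equation}\label{disc}
P_0(s)=\tfrac14\Pi_r^2-\tfrac12\Pi\Pi_{rr},\qquad Q_0(r)=\tfrac14\Pi_s^2-\tfrac12\Pi\Pi_{ss},
\end{equation}
and the remaining data are given by a row of the table
$$\begin{array}{c|c|c|c}
B&\alpha_1&\alpha_2&\text{condition}\\ \hline
r+is&\der t_1-s^2\der t_2&\der t_1+r^2\der t_2&\Pi_{20}+\Pi_{02}=0\\
r+i&\der t_1-2s\,\der t_2&(r^2+1)\der t_2&\Pi_{02}+\Pi_{22}=0\\
s+i&(s^2+1)\der t_1&\der t_2+2r\,\der t_1&\Pi_{20}+\Pi_{22}=0\\
1&\der t_1&\der t_2&\Pi_{22}=0 .
\end{array}$$
\item[(B)] \emph{Two-centre Israel-Wilson-Perj\'es metrics:}
$$g=|u|^{-2}(\der t+\varpi)^2-|u|^2\der\vec x\cdot\der\vec x,\qquad \der\varpi=i*(\bar u\,\der u-u\,\der\bar u),$$
where $\vec x\in\bbR^3$ and
$$u=N_1^{-1/2}+N_2^{-1/2}\qquad\text{or}\qquad u=SN_1^{-3/2}.$$
Here $N_1,N_2,S$ are complex polynomials $\alpha\,\vec x\cdot\vec x+2\vec\beta\cdot\vec x+\gamma$. With respect to the quadratic form $\vec\beta\cdot\vec\beta-\alpha\gamma$, the polynomials $N_1,N_2$ are null and not orthogonal, and $S$ is non-null and orthogonal to $N_1$.
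\item[(C)] \emph{A self-similar family}, with $\xi\in\bbR$ and $T=\tan t$:
$$g=2\ex^{\zeta+\bar\zeta-4\xi u}\Big(\der u\,\big(\der t+T(T-2\xi)\der u\big)-\cos^2t\,|\der\zeta-T\der u|^2\Big).$$
\item[(D)] \emph{An isolated self-similar metric.} It is a constant multiple of
$$\frac{\ex^{-2\chi}}{r+s}\Big(\alpha_s\der r-\alpha_r\der s-\frac{Q(r)\alpha_s^2-(r+s-10)B\alpha_r\alpha_s+Q(s)\alpha_r^2}{10(r-s)B}\Big),$$
where $B=rs+3(r+s)-15$, $Q(r)=(r-5)(r^2+15)$,
$$\alpha_r=(r^2+15)\der\psi-2r(r-5)\der\chi,$$
and $\alpha_s$ is the same form with $s$ in place of $r$. The complex coordinates are restricted to the real 4-manifold
\begin{gather*}
|s-5|^2=40,\qquad |r+s|^2=10(s+\bar s),\\
\ex^{\chi-\bar\chi}=(s-5)/\sqrt{40},\qquad |\ex^{\psi-\chi}|^2=s+\bar s .
\end{gather*}
\end{itemize}
Conversely, all these metrics solve the Einstein-Maxwell equations with zero cosmological constant. Wherever their Weyl tensor is nonzero, it is of type D with geodesic and shearfree PNDs.
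\end{theorem}

The families (A) and (B) overlap, and some of their special members are aligned or conformally flat. Part of the symmetry in Theorem \ref{al} survives, and part does not:

\begin{theorem}\label{sym}
Every non-aligned Goldberg-Sachs field locally has a valence two Killing spinor and a nonzero Killing vector. On the other hand, take in {\rm(B)}
$$u=\sum_{j=1}^2 m_j\big((\vec x-\vec x_j)\cdot(\vec x-\vec x_j)\big)^{-1/2},\qquad m_j\in\bbC\setminus\{0\},\quad\vec x_j\in\bbC^3,$$
with $\vec x_1-\vec x_2$ non-null. If ${\rm Im}\,\vec x_1$, ${\rm Im}\,\vec x_2$ and ${\rm Re}(\vec x_1-\vec x_2)$ are not all parallel, then every local Killing vector is a multiple of $\partial_t$.
\end{theorem}

\section{Earlier results and the plan of the proof}
Van den Bergh \cite{vdb} proved that a non-null, algebraically special Einstein-Maxwell field with a geodesic and shearfree multiple PND which is not principal for the Maxwell field has zero cosmological constant. We use this result throughout. He also asked whether non-aligned Goldberg-Sachs fields exist. Twistfree examples were found by Van den Bergh and Carminati \cite{vc}, and twisting ones by Ovcharenko and Podolsk\'y \cite{op}. The latter form the first row of (A) and include the Kerr black hole in a Bertotti-Robinson magnetic field \cite{po}; see \cite{ft} for their parameters.

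The strongest uniqueness results known to us are \cite{op2} and its refinement \cite{ngl}. Both \emph{assume} that the spacetime is stationary and axisymmetric. Theorem \ref{main} assumes no symmetry, and Theorem \ref{sym} shows that without symmetry the uniqueness of the family of \cite{op} fails.

The metrics (B) belong to the classical family of \cite{iw,per}, and multi-centre members of that family with Bertotti-Robinson asymptotics appear in \cite{fst}. What seems to be new is that two arbitrary complex centres give type D. In (C) one PND is aligned and twistfree, so (C) lies in the Robinson-Trautman class \cite[Ch.~28]{ex}, and we do not claim it as new. We have not found (D) in the literature; compare \cite{bvw}, where the existence of non-aligned fields in certain exceptional conformal classes with a Killing spinor is left undecided. We do not treat null Maxwell fields, shearing or non-geodesic PNDs, or type II, for which see \cite{gov}.

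In Section \ref{s4} the Bianchi identities give a complex vector field $Y$ which determines the whole covariant derivative of the Maxwell field. An argument from web geometry then produces a Killing spinor, and a multiple $X$ of $Y$ turns out to be a homothety. This extends the construction of \cite{wp,hs} from the vacuum and aligned cases. If $X$ is real, we get either (B) or a second Killing vector (Section \ref{s5}). Given two commuting symmetries, the metric can be read off from a single complex totally null surface (Section \ref{s6}). The bilinear polynomials which appear there are familiar from ambitoric geometry \cite{acg}. Two Killing vectors which preserve the Maxwell field lead to (A). A proper homothety $X$ leads to (C) and (D) (Section \ref{s7}).

All arguments are local, and we pass to open dense subsets when needed.

\section{Structure equations}
Let $(\la,\mu,\bar\mu,\nu)$ be a null coframe with dual frame $(\ell,m,\bar m,k)$, where $k$ and $\ell$ are the PNDs. Thus $g=2(\la\nu-\mu\bar\mu)$, and the spin connection $\Gamma$ is defined by
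\begin{equation}\label{str}
\der\theta=-\Gamma\dz\theta+\theta\dz\Gamma^\dagger,\qquad
\theta=\begin{pmatrix}\la&\mu\\ \bar\mu&\nu\end{pmatrix},\quad
\Gamma=\begin{pmatrix}a&b\\ c&-a\end{pmatrix}.
\end{equation}
The selfdual 2-forms are spanned by
$$U=\la\dz\mu,\qquad V=\la\dz\nu-\mu\dz\bar\mu,\qquad W=\bar\mu\dz\nu,$$
and $V\dz V=-2U\dz W$. The principal totally null 2-planes are $\tn=\Span(k,\bar m)$ and $\tn'=\Span(\ell,m)$. The PNDs are geodesic and shearfree if and only if $\tn$ and $\tn'$ are integrable, that is,
$$b=\rho\mu+\tau\la,\qquad c=\pi\nu+\varsigma\bar\mu .$$
Put $\vt=\rho\nu+\tau\bar\mu+\pi\mu+\varsigma\la$. This form does not depend on the scaling of the coframe. We have $b\dz V=-\vt\dz U$, $c\dz V=-\vt\dz W$ and
\begin{equation}\label{duvw}
\der U=(\vt-2a)\dz U,\qquad \der V=2\vt\dz V,\qquad \der W=(\vt+2a)\dz W.
\end{equation}

Write the Maxwell field as $(F+\bar F)/\sqrt2$ with $F=\phi_0W+\phi_1V+\phi_2U$. It is non-null when $\phi_1^2\ne\phi_0\phi_2$, and we may assume $\phi_0\neq0$. The field equations are $\der F=0$ and
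\begin{equation}\label{em}
R:=\der\Gamma+\Gamma\dz\Gamma=\Psi\bS+\phi\bar F,\qquad
\bS=\begin{pmatrix}V&U\\-W&-V\end{pmatrix},\quad
\phi=\begin{pmatrix}\phi_1&\phi_0\\-\phi_2&-\phi_1\end{pmatrix},
\end{equation}
where $\Psi\ne0$ is the Weyl scalar. With $\Der=\der+[\Gamma,\cdot\,]$, the relations above give $\Der\bS=3\vt\dz\bS$. If $k$ and $m$ are affinely parametrized, two components of \eqref{em} read
\begin{equation}\label{sachs}
k\rho+\rho^2=-\phi_0\bar\phi_0,\qquad m\pi+\pi^2=-\phi_2\bar\phi_0 .
\end{equation}
In particular $\rho$ vanishes on no open set. We call the coframe \emph{normalized} if $\phi_0=1$.

\begin{lemma}\label{tw}
Let $K$ be a vector field in one of $\tn,\tn',\bar\tn,\bar\tn'$, with both of its frame components nonzero. Suppose that the Lie derivative $\cL_K$ preserves the direction of each of the two coframe forms annihilating this plane. Then $\vt=\bar\vt$ on the plane.
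\end{lemma}
\begin{proof}
Take $\bar\tn=\Span(k,m)$; the other cases are the same. By \eqref{str},
$$0=\der\la(K,\bar m)=\mu(K)(\bar\rho-\rho),\qquad 0=\der\bar\mu(K,\ell)=\nu(K)(\bar\tau-\pi).$$
Thus $\vt$ and $\bar\vt$ agree on $k$ and on $m$.
\end{proof}

\section{The Killing spinor and the canonical homothety}\label{s4}
\subsection{The Bianchi identities}
Since $\bar F$ is nondegenerate, we can define a complex vector field $Y$ by
$$i_Y\bar F=\der\Psi+3\Psi\vt .$$
Let $\tL=\cL_Y+3\vt\dz i_Y$. At a given point, $\tL=f^{-3}\cL_{f^3Y}$ for any function $f$ with $\der\log f=\vt$ at that point. So $\tL$ acts as a derivation on all tensors.

\begin{lemma}\label{bia}
We have
\begin{equation}\label{dphi}
\Der\phi=i_Y\bS,\qquad b(Y)=-\Psi\phi_0,\qquad c(Y)=\Psi\phi_2 .
\end{equation}
In the normalized coframe $\Gamma(Y)=-\Psi\phi$ and $\tL\bS=3\vt(Y)\bS$; hence $\tL g=3\vt(Y)g$. The field $Y$ is nowhere in $\tn$, and it lies in $\tn'$ on no open set.
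\end{lemma}
\begin{proof}
The Bianchi identity reads $i_Y\bar F\dz\bS+\Der\phi\dz\bar F=0$. Contracting $\bar F\dz\bS=0$ with $Y$ turns it into $(\Der\phi-i_Y\bS)\dz\bar F=0$, so $\Der\phi=i_Y\bS$. Next,
$$\tL\bS+[\Gamma(Y),\bS]=\Der i_Y\bS+i_Y\Der\bS+3\vt\dz i_Y\bS=\Psi[\bS,\phi]+3\vt(Y)\bS .$$
Writing $\Gamma(Y)+\Psi\phi=\left(\begin{smallmatrix}e_1&e_0\\e_2&-e_1\end{smallmatrix}\right)$, we get
\begin{gather*}
\tL U=(3\vt(Y)-2e_1)U+2e_0V,\qquad \tL W=(3\vt(Y)+2e_1)W+2e_2V,\\
\tL V=3\vt(Y)V+e_0W+e_2U .
\end{gather*}
Applying $\tL$ to $U\dz V=0=W\dz V$ gives $e_0=e_2=0$. The off-diagonal entries of $\Der\phi=i_Y\bS$ are
\begin{equation}\label{off}
\der\phi_0+2\phi_0a-2\phi_1b=i_YU,\qquad \der\phi_2-2\phi_2a-2\phi_1c=i_YW .
\end{equation}
For $\phi_0=1$ the first one, evaluated on $Y$, gives $e_1=0$.

Since $b(Y)\ne0$, we have $Y\notin\tn$. If $Y\in\tn'$ on an open set, then $\phi_2=0$ by \eqref{dphi}. Then $c=0$ by \eqref{off}, and $\Psi=0$ by \eqref{em}, a contradiction.
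\end{proof}

Put $\gamma=\phi_0c+\phi_2b$. The lemma gives
\begin{equation}\label{gam}
\der\phi_1=\gamma+i_YV,\qquad \der(\phi_0\phi_2)=2\phi_1\gamma+i_Y(\phi_0W+\phi_2U).
\end{equation}
Since $i_YU\dz b=-b(Y)U$ and $i_YW\dz c=-c(Y)W$, equations \eqref{em} and \eqref{off} also give
\begin{equation}\label{pot}
\bar F=\der(b/\phi_0),\qquad\text{and}\qquad \bar F=-\der(c/\phi_2)\ \text{ if }\phi_2\ne0 .
\end{equation}
In the normalized coframe $a(k)=0$, so $k$ is affinely parametrized and
\begin{equation}\label{ray}
\cL_k\la=0,\qquad \cL_k\mu=b-\bar\pi\la,\qquad \cL_kb=-\mu-\bar\phi_1\la,\qquad k\rho+\rho^2=-1 .
\end{equation}

\subsection{The form $\vt$ is closed}
The next statement is equivalent to the local existence of a Killing spinor. It is one of the hypotheses in \cite{op2}.

\begin{proposition}\label{closed}
$\der\vt=0$.
\end{proposition}
\begin{proof}
By \eqref{em}, $\der a\dz U=\der a\dz W=0$. Differentiating \eqref{duvw}, we see that $\der\vt$ is antiselfdual. It is enough to show that $\der\vt$ vanishes on $\bar\tn$ and on $\bar\tn'$. Indeed, then $\der\vt=e\bar V$ for some function $e$. Where $e\ne0$, the equation $\der(e\bar V)=0$ gives $2\bar\vt=-\der\log e$, and so $\der\vt=0$ after all.

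We treat $\bar\tn$; the argument for $\bar\tn'$ is identical. The selfdual form $\der\bar\vt$ vanishes on $\bar\tn$. If $Y\in\bar\tn$ on an open set, then Lemmas \ref{bia} and \ref{tw} give $\vt=\bar\vt$ on $\bar\tn$, and we are done. So assume $Y\notin\bar\tn$. We work with complex formal power series at a generic point. In this setting $\bar\tn$ has first integrals $t_1,t_2$ and a leaf $\cS$ through the point.

{\bf Step one.} Write $\bar V=\sum\der t_j\dz\beta_j$ and $V=\sum\der t_j\dz\beta_j'$. On the leaves, \eqref{duvw} gives $\der\beta_j=2\bar\vt\dz\beta_j$ and $\der\beta_j'=2\vt\dz\beta_j'$. Hence on the leaves
$$\bar\vt=\der\log w,\qquad\beta_j=w^2\der x_j,\qquad \beta_j'=w^2\,\der x_j\circ I,$$
for some functions $w,x_1,x_2$, where $Ik=k$ and $Im=-m$. Moreover
$$w^{-2}g=2\textstyle\sum\der t_j\der x_j+\sum h_{ij}\der t_i\der t_j,$$
as in \cite{pr}. So $x_1,x_2$ are affine coordinates on $\cS$ for the Levi-Civita connection of $w^{-2}g$.

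On $\cS$ let $k$ and $m$ have the directions $\partial_1+p_1\partial_2$ and $\partial_1+p_2\partial_2$. Since $\cL_k\la\dz\la=0=\cL_m\bar\mu\dz\bar\mu$, their integral curves are straight lines:
\begin{equation}\label{bur}
\partial_1p_j+p_j\partial_2p_j=0 .
\end{equation}
Evaluating $\der\beta_j'=2\vt\dz\beta_j'$ on these two vectors gives $(\vt-\bar\vt)(\partial_1+p_j\partial_2)=\partial_2p_j$. Equivalently,
$$\vt-\bar\vt=\der\log(p_1-p_2)+\partial_2(p_1+p_2)\,\der x_1\qquad\text{on }\cS.$$

By Lemma \ref{bia}, the nonzero 1-form $\upsilon=w^{-2}g(Y,\cdot)|_\cS$ satisfies $(\partial+3\vt)_{(i}\upsilon_{j)}=0$. Write $\upsilon=\ex^{n}(\der x_2-p_3\der x_1)$. Then this equation says that $p_3$ satisfies \eqref{bur} and that $3\vt+\der n=\partial_2p_3\,\der x_1$. Comparing the two formulas for $\vt$, we obtain
\begin{equation}\label{reiss}
3\,\der\vt|_\cS=\partial_2^2p_3\,\der x_2\dz\der x_1,\qquad \partial_2^2(3p_1+3p_2-p_3)=0 .
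\end{equation}

{\bf Step two.} We use a weighted form of the algebraization argument of Lie and Wood \cite{wood}. Let $s_j=3p_1^j+3p_2^j-p_3^j$. By \eqref{bur}, $(j+1)\partial_1s_j=-j\,\partial_2s_{j+1}$. By \eqref{reiss} and induction, $s_j$ is a polynomial of degree at most $j$ in $x_2$.

No nonempty subset of the weights $3,3,-1$ has sum zero. So $s_1,s_2,s_3$, as polynomials in $(p_1,p_2,p_3)$, have no common zero except the origin. Therefore each $p_j$ satisfies a monic weighted homogeneous equation over $\bbC[s_1,s_2,s_3]$. On the line $x_1=0$ the $p_j$ are thus algebraic functions of $x_2$, without poles and of at most linear growth.

The rational function
$$z\mapsto\frac3{z-p_1}+\frac3{z-p_2}-\frac1{z-p_3}=\sum_{j\geq 0} s_jz^{-j-1}$$
is single valued in $x_2$. Its pole $p_3$ has residue $-1$ or $2$, while the other poles have residue $3$. So $p_3$ is single valued, and hence affine in $x_2$. By \eqref{reiss}, $\der\vt|_\cS$ vanishes at the chosen point.
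\end{proof}

\subsection{The canonical homothety}
Write $\vt=\der\log f$ and put
$$X=f^3Y,\qquad M=f^3\Psi,\qquad \om_0=\frac U{f\phi_0},\qquad \om_1=\frac V{f^2},\qquad\om_2=\frac W{f\phi_2}.$$
By \eqref{duvw} and \eqref{off} the forms $\om_j$ are closed ($\om_2$ is defined when $\phi_2\neq 0$). The Killing spinor corresponds to the 2-form $fV$.

\begin{proposition}\label{hom}
The function $C=\vt(X)$ is constant, and
$$\cL_Xg=3Cg,\qquad\cL_XF=3CF,\qquad i_X\bar F=\der M .$$
Moreover $[X,\bar X]=0$ and $\vt(\bar X)=2\bar C$. If $X$ and $\bar X$ are linearly dependent, then $C=0$.
\end{proposition}
\begin{proof}
By Lemma \ref{bia}, in the normalized coframe $\cL_X\bS=3C\bS$ and $X\phi=0$. So $\cL_X\om_1=C\om_1$. As $\om_1$ is symplectic, $C$ is constant, and the displayed formulas follow. In particular $\cL_X\bar F=0$, which gives the last claim.

Every homothety preserves $\vt$, so $\vt(\bar X)$ is constant. Applying $\cL_{\bar X}$ to $i_X\bar F=\der M$ gives $[\bar X,X]=3(\vt(\bar X)-2\bar C)X$. By conjugation, the bracket is also a multiple of $\bar X$. So it vanishes.
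\end{proof}

Multiplying $f$ by a constant multiplies $X$ by the cube of that constant. We are therefore in one of three cases:
\begin{itemize}
\item[(i)] $X$ is real and $C=0$;
\item[(ii)] $X,\bar X$ are independent and $C=0$;
\item[(iii)] $X,\bar X$ are independent and $C=1$.
\end{itemize}
In the first case $X$ is a nonzero Killing vector, and in the other two ${\rm Im}\,X$ is one. This proves the first sentence of Theorem \ref{sym}.

\section{The case of a real Killing vector}\label{s5}
Assume (i) and use the normalized coframe, which is $X$-invariant. Then $\nabla X$ is the infinitesimal Lorentz transformation given by $\Gamma(X)=-M\phi$. Hence
\begin{equation}\label{dx}
\der X^\flat=-2(MF+\bar M\bar F),\qquad A:=g(X,X)=2|M|^2+\varepsilon,
\end{equation}
with a constant $\varepsilon$. A null Killing vector is geodesic and shearfree, so it is a PND. Lemma \ref{bia} excludes this, and we may assume $A\neq0$.

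Write $g=A\eta^2-A^{-1}\delta$, where $\eta=X^\flat/A$ and
$$\delta=(i_XV)^2-4\,i_XU\,i_XW$$
is a metric on the space of orbits. For a suitable orientation, the selfdual form $\Sigma_e$ with $i_X\Sigma_e=e$ is
\begin{equation}\label{sig}
\Sigma_e=\eta\dz e+iA^{-1}*_\delta e .
\end{equation}

The forms $i_X\om_0=\der\zeta$, $i_X\om_1=\der\xi$ and $i_XF=\der\bar M$ are a closed complex coframe on the space of orbits. Its dual frame $\partial_\zeta,\partial_\xi,\partial_{\bar M}$ consists of commuting fields. Put
$$Z_0=\mu(X)k+\la(X)\bar m,\qquad Z_2=\nu(X)m+\bar\mu(X)\ell .$$
Then $Z_0$ projects to $-\frac12A\partial_{\bar M}$, and $Z_2+\phi_2Z_0$ projects to a nonzero multiple of $\partial_\zeta$. We have
$$\vt(Z_0)=b(X)=-M,\qquad\vt(Z_2)=c(X)=\phi_2M,\qquad\gamma(Z_2+\phi_2Z_0)=\phi_2\vt(X)=0.$$
Together with \eqref{gam}, this shows that $\partial_\zeta$ annihilates $f,\phi_1,\phi_2$, and that
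\begin{equation}\label{ma}
2M/A=\partial_{\bar M}\log f .
\end{equation}

\subsection{A second Killing vector}
\begin{proposition}\label{second}
If $\varepsilon\ne0$, then $X$ lies in a 2-dimensional abelian algebra of real Killing vectors which preserve $F$ and $f$.
\end{proposition}
\begin{proof}
By \eqref{ma}, $\partial_\zeta$ annihilates $A/M=2\bar M+\varepsilon/M$. So it annihilates $M$ and $A$. It also preserves $\delta$, whose coefficients in the closed coframe are polynomials in $f,\phi_1,\phi_2$.

By \eqref{sig}, the equations $\der\om_0=\der\om_1=\der F=0$ express $\der\eta\dz\der\zeta$, $\der\eta\dz\der\xi$ and $\der\eta\dz\der\bar M$ through invariant quantities. Thus $\partial_\zeta$ preserves $\der\eta$, and it lifts to a field $Z$ with $[X,Z]=0$ and $\cL_Z\eta=0$.

This complex field preserves $g$ and $F$. It therefore preserves the Ricci tensor, and so also $\bar F$. Hence its real and imaginary parts are Killing vectors which preserve $F$ and commute with $X$. Such a vector $K$ preserves $\der M=i_X\bar F$, while $KM=3\vt(K)M$ with $\vt(K)$ constant. So $\vt(K)=0$.
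\end{proof}

\subsection{Two complex centres}
\begin{proposition}
If $\varepsilon=0$, then $g$ is of the form {\rm(B)}.
\end{proposition}
\begin{proof}
The electromagnetic Ernst potential of $X$ is $\Phi=\sqrt2\bar M$. The gravitational one is defined by $\der{\mathcal E}=-2i_X(\der X^\flat)^+-2\bar\Phi\der\Phi$ and ${\rm Re}\,{\mathcal E}=A-|\Phi|^2$. By \eqref{dx} we may take ${\mathcal E}=0$. A stationary Einstein-Maxwell field with ${\mathcal E}=0$ has flat $\delta$, and its metric is as in (B) with the harmonic function $u=1/\Phi$; conversely, every harmonic $u$ gives a solution \cite{iw,per}, \cite[Ch.~18]{ex}. It remains to find $u$. All data are now analytic, and we extend them to a domain in $\bbC^3$.

By \eqref{ma}, $fu$ depends on $\xi$ only. Hence $u^2i_XV=(fu)^2\der\xi=\der\varrho$ for a function $\varrho$, and $\nabla\varrho\cdot\nabla\varrho=u^4$. The null forms $i_XU$ and $i_XW$ are integrable, so their dual vector fields are tangent to straight null lines. These lines rule the level surfaces of $\varrho$ in two ways. The level surfaces are therefore spheres or planes.

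Write them as $S(\varrho)=0$. Here $S(\varrho)$ is a polynomial as in (B), of unit length for the form
$$\langle S,S\rangle=\nabla S\cdot\nabla S-\tfrac23S\Delta S=4(\vec\beta\cdot\vec\beta-\alpha\gamma).$$
Let $S_j$ be the value at $\vec x$ of the derivative $S^{(j)}(\varrho)$, taken at $\varrho=\varrho(\vec x)$. Then $\nabla\varrho=-\nabla S/S_1$, so $u^4=S_1^{-2}$. By the chain rule, $\Delta u=0$ becomes
$$5S_2^2=S_1\big(2S_3+\langle S',S'\rangle S_1\big).$$
The points of a level surface are null directions in the nondegenerate 4-dimensional space $S^\perp$, and the $S_j$ are linear forms on this space. A quadratic form of rank at most three which vanishes on an open part of the null cone is zero. So $S_1$ divides $S_2$, that is, $S''\in\Span(S,S')$. Thus all $S(\varrho)$ lie in a fixed 2-plane.

This plane has a basis $N_1,N_2$ or a basis $N_1,S$ as in (B). Accordingly we have two harmonic functions: $u_1=N_1^{-1/2}$, and $u_2=N_2^{-1/2}$ or $u_2=SN_1^{-3/2}$. Since $S_1/N_1$ depends on $\varrho$ only, $u=u_1h(u_2/u_1)$ for some function $h$. The equation $\Delta u=0$ gives $h''=0$.

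Finally, $u$ is not of the form $N^{-1/2}$ with $N$ null. Otherwise the function $\phi_1^2-\phi_0\phi_2=\frac12\nabla u^{-1}\cdot\nabla u^{-1}$ would be constant. But by \eqref{gam} its differential is $i_Y(2\phi_1V-\phi_0W-\phi_2U)$, which is nonzero because $Y$ is non-null.
\end{proof}

\subsection{The converse for (B), and the proof of Theorem \ref{sym}}
Take $u$ as in (B). Put $\eta=\der t+\varpi$, $j=\bar u\der u-u\der\bar u$ and $\xi=N_1^{-1/2}/u$. A complex conformal map takes the level surfaces of $\xi$ to concentric spheres or to parallel planes. It follows that their unit conormal $e_1$ satisfies $\der(u^2e_1)=0$, and that the two null forms $e$ with $i*e=\pm e_1\dz e$ are integrable.

By \eqref{sig}, $\Sigma_e=(\eta\pm|u|^2e_1)\dz e$, and
$$\der(\eta\pm|u|^2e_1)\dz e=j\dz(i*e\mp e_1\dz e)=0,\qquad
\der\Sigma_{\der\xi}=i(\bar u/u)\,\der(u^2*\der\xi)=0 .$$
The first identity says that the two null planes $\ker\Sigma_e$ are integrable. The second says that the corresponding form $\vt$ is closed. Then \eqref{duvw} gives $\der a\dz U=\der a\dz W=0$, so both planes are multiple principal.

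The function $\nabla u^{-1}\cdot\nabla u^{-1}$ is not constant, because it blows up where a branch of $u$ vanishes. So $F$ is non-null and not parallel. By the Bianchi identity, $\Psi\not\equiv0$ and $\Der\phi=i_Y\bS$ with $Y\ne0$.

The selfdual part of $\der(\partial_t^\flat)=\der(|u|^{-2}\eta)$ is $-\bar u^{-1}\Sigma_{\der(1/u)}$, a multiple of $F$. Hence $\nabla_{\partial_t}F=0$, that is, $\bS(Y,\partial_t)=0$. As $\partial_t$ is non-null, $Y$ is parallel to $\partial_t$.

So every Killing vector $K$ preserves the direction of $\partial_t$, and it multiplies $\partial_t$ and $F$ by constants. It therefore projects to a real infinitesimal similarity of $\bbR^3$ which multiplies $\der(1/u)$ by a constant. For $u$ as in Theorem \ref{sym}, this similarity preserves the two complex cones along which $1/u$ branches, so it vanishes at $\vec x_1$ and $\vec x_2$. Its linear part then kills ${\rm Im}\,\vec x_1$, ${\rm Im}\,\vec x_2$ and ${\rm Re}(\vec x_1-\vec x_2)$. If these are not all parallel, the similarity is zero. This proves Theorem \ref{sym}.

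\section{Two commuting symmetries}\label{s6}
In all remaining cases there is a 2-dimensional abelian algebra $\fk$ of real homotheties with $X\in\fk^\bbC$. Let $X_1,X_2$ be a basis of $\fk^\bbC$. We say that a tensor has \emph{weight} $(w_1,w_2)$ if $\cL_{X_j}$ multiplies it by $w_j$. A closed 2-form $\om$ of this weight satisfies
\begin{equation}\label{wt}
\der\big(\om(X_1,X_2)\big)=w_2\,i_{X_1}\om-w_1\,i_{X_2}\om .
\end{equation}
If $C=0$, then $\fk$ preserves $g$, $F$ and $f$, and we take a real basis. If $C=1$, we take $(X_1,X_2)=(X,\bar X)$. By Proposition \ref{hom} the weights are then
\begin{equation}\label{wts}
\begin{array}{c|c|c|c|c|c|c|c}
g&f&\bar f&\phi_1,\ \gamma&\phi_0\phi_2&\om_1&\bar\om_1&\om_0,\ \om_2\\ \hline
(3,3)&(1,2)&(2,1)&(0,-3)&(0,-6)&(1,-1)&(-1,1)&(2,4)
\end{array}
\end{equation}

\begin{lemma}\label{trans}
$U(X_1,X_2)$ vanishes on no open set. If $C=0$, then $F(X_1,X_2)=V(X_1,X_2)=0$.
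\end{lemma}
\begin{proof}
We use the normalized coframe, in which $k$ commutes with $\fk$. A prime denotes the derivative along $k$.

Let $C=0$. For $K\in\fk$ we have $F(\bar X,K)=K\bar M=0$, so $F(X_1,X_2)=0$. Evaluating \eqref{gam} on $\fk$ then gives $\phi_1V(X_1,X_2)=0$.

Suppose that $\phi_1\equiv0$. Then $F=f\phi_2(\om_0+\om_2)$, so $f\phi_2$ is a nonzero constant $G$. Evaluating \eqref{gam} on $k$ gives $\pi=-\la(X)f^{-3}$ and $\bar\mu(X)=-Gff'$. By \eqref{ray}, $\la(X)'=0$, $f''=-f$ and $\bar\mu(X)''+\bar\mu(X)=-\la(X)\pi'$. So $Gf^5=-\la(X)^2$, which is incompatible with $f''=-f$.

Thus $V(X_1,X_2)=0$, so both $\la\dz\nu$ and $\mu\dz\bar\mu$ vanish on the orbits. If $U$ also vanished there, $\la$ would vanish on the orbits and $k$ would be tangent to them. This would give $\rho=0$.

Let $C=1$, and suppose $U(X,\bar X)\equiv0$. By \eqref{wt} for $\om_0$, the field $K=\bar X-2X$ lies in $\tn$. Hence $\la(X)=0$ and $\bar\mu(K)=-3\overline{\mu(X)}\ne0$. As in Lemma \ref{tw}, this gives $\rho=\bar\rho$. Since $(\vt-\bar\vt)(K)=3$, that lemma also forces $\nu(K)=0$. So $\nu(X)=0$ and $W(X,\bar X)=0$.

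If $\phi_2\neq0$, then \eqref{wt} for $\om_2$ gives $K\in\tn\cap\tn'=0$, which is absurd. Let $\phi_2\equiv0$. From $\vt(K)=0$ and $\vt(X)=1$ we get $\pi\mu(X)=1$. By \eqref{ray}, $\mu(X)/f$ and $\bar\mu(X)/f$ are constant along $k$. Evaluating \eqref{off} and \eqref{gam} on $k$ gives $-2\phi_1\pi=\bar\mu(X)f^{-3}$ and $\phi_1'=\pi$. So $f\pi$ and $f\phi_1$ are constant along $k$, and so is $\rho=-\pi/\phi_1$. For real $\rho$ this contradicts \eqref{ray}.
\end{proof}

The lemma makes the solution real analytic. Indeed, in the normalized coframe consider $f,\Psi,\phi_1,\phi_2,\rho,\tau$, the components of $X_1,X_2$, and their conjugates. The constants $\vt(X_j)$ determine $\pi$ and $\varsigma$, and \eqref{off} determines $a$. The identities $\der(b(X_j))=\cL_{X_j}b-i_{X_j}\bar F$ determine $\der\rho$ and $\der\tau$. So the structure functions of the coframe, and the derivatives of all the listed functions, are rational in these functions. By Cartan's theorem on coframes, the solution is analytic. From now on we complexify.

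\subsection{The fields on a totally null surface}
By Lemma \ref{trans}, $\bar\tn$ has first integrals $t_1,t_2$ with $X_it_j=\delta_{ij}$. Let $\cS$ be the leaf $t_1=t_2=0$. A polynomial in $(r,s)$ is \emph{bilinear} if it lies in $\Span(1,r,s,rs)$, and \emph{biquadratic} if it has degree at most two in each variable. We write
\begin{gather*}
[B,L]_r=BL_r-B_rL,\qquad [B,L]_s=BL_s-B_sL,\\
\langle B,L\rangle=BL_{rs}-B_rL_s-B_sL_r+B_{rs}L .
\end{gather*}
On bilinear polynomials $\langle\,,\rangle$ is a nondegenerate symmetric form. The two brackets are the selfdual and antiselfdual parts of the bivector $B\dz L$.

For $K\in\fk^\bbC$ the forms $i_K\om_1$ and $i_K\bar\om_1$ are closed on $\cS$. Let $\xi_K$ and $\tilde\xi_K$ be their primitives.

\begin{lemma}\label{bil}
There are coordinates $(r,s)$ on $\cS$, with $k\parallel\partial_r$ and $m\parallel\partial_s$, and a function $\Omega$, such that
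$$B=\Omega f,\qquad \tilde B=\Omega\bar f,\qquad L_K=B\xi_K,\qquad \tilde L_K=\tilde B\tilde\xi_K$$
are bilinear.
\end{lemma}
\begin{proof}
Parametrize $k$ affinely. By \eqref{sachs} and its conjugate, $f$ and $\bar f$ solve $k^2u=-\phi_0\bar\phi_0u$. We have $f^2k\xi_K=\bar f^2k\tilde\xi_K=\la(K)$, which is constant along $k$. So $f\xi_K$ and $\bar f\tilde\xi_K$ solve the same equation. The complexified equations are symmetric under the exchange of $\tn$ and $\tn'$, which exchanges $k$ and $m$. So all these functions also solve $m^2u=-\phi_2\bar\phi_0u$.

The space of common solutions has dimension at most four. It contains the 3-dimensional spaces $\Span(f,f\xi_K)$ and $\Span(\bar f,\bar f\tilde\xi_K)$. If these differ, the common solutions immerse $\cS$ in ${\mathbb P}^3$ as a nonplanar doubly ruled surface. Such a surface is a smooth quadric, and its rulings give $r$ and $s$.

If the two spaces coincide, then $\tilde\xi$ is a projective function of $\xi$, with Jacobian proportional to $(f/\bar f)^3$. But $\der\tilde\xi=(f/\bar f)^2\der\xi\circ I$, with $I$ as in Proposition \ref{closed}, so the Jacobian is $-(f/\bar f)^4$. Hence $f/\bar f$ is constant, and $I$ is constant in the coordinates $\xi$. We then take $r,s$ linear in $\xi$ and $\Omega=1/f$.
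\end{proof}

We are free to apply M\"obius transformations to $r$ and to $s$. Put $\Pi=\Omega^2$, and rescale the complex frame so that $k=\Pi\partial_r$ and $m=\Pi\partial_s$ on $\cS$. Let $\si_1,\si_2$ be the combinations of $\der t_1,\der t_2$ which agree with $\la,\bar\mu$ along $\cS$. Then
\begin{equation}\label{sigs}
\si_1(K)=[B,L_K]_r=[\tilde B,\tilde L_K]_r,\qquad \si_2(K)=[B,L_K]_s=-[\tilde B,\tilde L_K]_s .
\end{equation}
So $\si_1$ depends only on $s$, and $\si_2$ only on $r$. In particular $k$ and $m$ are affinely parametrized. Also, $\tilde B\dz\tilde L_K$ is the Hodge dual of $B\dz L_K$. Hence $\langle B,\tilde B\rangle=0$, the map $K\mapsto L_K$ is an isomorphism $\fk^\bbC\to\tilde B^\perp/\bbC B$, and $(\si_1\dz\si_2)(X_1,X_2)$ is a constant multiple of $B\tilde B$.

Put $\Delta=-\frac13(\si_1\dz\si_2)(X_1,X_2)$. Extending $r,s,\mu,\nu$ invariantly off $\cS$, we get
\begin{equation}\label{cof}
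\begin{aligned}
\la&=\ex^{3C(t_1+t_2)}\si_1,&\quad \Pi\nu&=\der r+(D\si_2-Q\si_1)/\Delta,\\
\bar\mu&=\ex^{3C(t_1+t_2)}\si_2,& \Pi\mu&=\der s+(E\si_1+P\si_2)/\Delta,
\end{aligned}
\end{equation}
with functions $P,Q,D,E$ of $(r,s)$. Integrability of $\tn$ and $\tn'$ says that $P=P(s)$ and $Q=Q(r)$. On $\cS$, the values of $U,W,V,\bar V$ on $(X_1,X_2)$ are $-3/\Pi$ times $P$, $Q$, $D-E$, $D+E$, respectively.

\begin{lemma}\label{leaf}
The function $\Pi$ is biquadratic. After multiplying $F,\bar F,f,\bar f$ by complex constants, without changing $g$, $X$, $\bar X$ or the complexified equations, we have on $\cS$
\begin{equation}\label{phis}
\phi_0=-\frac{P_0}{B\Omega},\qquad\phi_2=-\frac{Q_0}{B\Omega},\qquad f^2\phi_1=\langle B,\Omega\rangle,
\end{equation}
with $P_0,Q_0$ as in \eqref{disc}. Modulo $B$, the polynomial $L_X$ equals
\begin{equation}\label{ell}
L=\tfrac12B\Pi_{rs}-B_r\Pi_s-B_s\Pi_r+2B_{rs}\Pi .
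\end{equation}
\end{lemma}
\begin{proof}
The two equations in the previous proof, applied to $u=1/\Omega$, give
$$\phi_0\bar\phi_0=\Omega^3\Omega_{rr}=-P_0,\qquad\phi_2\bar\phi_0=\Omega^3\Omega_{ss}=-Q_0 .$$
By \eqref{off} and its conjugate, the first function is constant along $k$ and the second along $m$. So $\Pi_{rrr}=\Pi_{sss}=0$. By \eqref{wt}, $\bar\om_0(X_1,X_2)$ is constant on $\cS$. Thus $\bar\phi_0$ is a constant multiple of $B\Omega$, and we rescale so that $\bar\phi_0=B\Omega$.

On $\cS$ we have $b=(\log f)_r\der s$, $c=(\log f)_s\der r$ and $2\bar a=-\der\log\bar\phi_0$. Affine parametrization means $(a+\bar a)(k)=(a-\bar a)(m)=0$. Hence
$$2a=(\log B\Omega)_r\der r-(\log B\Omega)_s\der s .$$
The equation $\der a+b\dz c=\phi_1\bar F$ on $\cS$ now gives the formula for $\phi_1$. Inserting \eqref{phis} in $i_X\om_1=f(\der\phi_1-\gamma)$ gives $\si_1(X)=[B,L]_r$ and $\si_2(X)=[B,L]_s$.
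\end{proof}

\subsection{Biquadratic metrics}
\begin{proposition}
If $C=0$, then $g$ is of the form {\rm(A)}.
\end{proposition}
\begin{proof}
By Lemma \ref{trans}, $D=E=0$ and $P_0Q+Q_0P=0$. By \eqref{wt} for $\om_0$, the ratio $P/P_0$ is a nonzero constant.

Since $D=E=0$, the forms $\der r$ and $\der s$ span the annihilators of $\fk$ in the real planes $\Span(\la,\nu)$ and $\Span(\mu,\bar\mu)$. So both coordinate foliations of the space of orbits are real. For real $K$ the function $\xi_K$ is defined on that space, and we may take $\tilde\xi_K$ to be its conjugate. The construction of Lemma \ref{bil} is therefore real. We may take $r,s,\Omega$ real, and $\tilde B$ is then proportional to $\bar B$. By \eqref{sigs}, $\si_1$ is real and $\si_2$ is imaginary on $\fk$.

As $\langle B,\bar B\rangle=0$, the span of ${\rm Re}\,B$ and ${\rm Im}\,B$ is a plane of signature $(1,1)$, a totally null plane, or a null line. Real M\"obius transformations thus reduce $B$, up to a constant factor, to $r+is$, $r+i$, $s+i$ or $1$. Formula \eqref{sigs}, with $L_K$ running through $\bar B^\perp$, gives $\si_1=\alpha_1$ and $\si_2=i\alpha_2$ as in the table, for a suitable basis of $\fk$. The last column of the table is the condition $\langle L,\bar B\rangle=0$.

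Now \eqref{cof} gives, with a constant $\kappa$,
$$\Pi g=2\alpha_1\der r-2i\alpha_2\der s+\kappa\,(Q_0\alpha_1^2+P_0\alpha_2^2)/|B|^2 .$$
Shift $t_1,t_2$ by functions of $s$, so that $\alpha_1$ is unchanged and $\alpha_2-i|B|^2\der s/(\kappa P_0)$ becomes the new $\alpha_2$. This completes the square, and the new $\alpha_1,\alpha_2$ are real. We have $P_0=-\phi_0\bar\phi_0<0$, and the signature forces $\kappa>0$. A constant rescaling of $\Pi$ and $t_j$ gives $\kappa=1$.
\end{proof}

For the converse, note that \eqref{pot} gives the potential of $\bar F$, up to a constant phase, as
$$\frac1{\sqrt2}\Big([B,\Omega]_r\Big(\frac{\der s}{P_0}+\frac{i\alpha_2}{|B|^2}\Big)-[B,\Omega]_s\frac{\alpha_1}{|B|^2}\Big).$$
For $B=r+is$, $\Pi_{00}>0$ and $\Pi_{11}\ne0$, this is the solution \cite[(3), (56), (59)--(61)]{op} in null coordinates. By analyticity in the coefficients, the field equations hold for the whole first row of the table. Through \eqref{sigs}, the metric and the potential depend continuously on the pair $(B,\Pi)$, subject to $\langle B,\bar B\rangle=\langle L,\bar B\rangle=0$. The pairs equivalent to the first row are dense in this set. So the field equations, the integrability of $\tn$ and $\tn'$, and $\der\om_1=0$ hold for all four rows.

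\section{The self-similar case}\label{s7}
\subsection{Reduction to polynomial identities}
Let $C=1$. Put $y=f^2\phi_1$ and $z=f^2\phi_0\phi_2$, and define $h$ by $V(X,\bar X)=-3fh$. On $\cS$ put $H=\Omega h$.

By \eqref{wt} and \eqref{wts} for $\om_1$, we may take $L_{X+\bar X}=3H$. So $H$ is bilinear, and
\begin{equation}\label{ind}
B,\ L,\ H\ \text{ are linearly independent and span }\tilde B^\perp .
\end{equation}
The same argument for $\bar\om_1$ gives a bilinear $\tilde H$ such that
\begin{equation}\label{de}
\begin{gathered}
D-E=BH,\qquad D+E=\tilde B\tilde H,\\
p:=[B,H]_r=-[\tilde B,\tilde H]_r,\qquad q:=[B,H]_s=[\tilde B,\tilde H]_s .
\end{gathered}
\end{equation}
Evaluating \eqref{gam} on $\bar X$ gives $f^2\gamma(\bar X)=3(h-y)$ and
\begin{equation}\label{pq}
P_0Q+Q_0P=-2\Pi^2\big(f^2z+y(h-y)\big).
\end{equation}
Formula \eqref{wt} for $\om_0$ gives
\begin{equation}\label{pp}
P_0\,(P/P_0)'=2[B,H-L]_r .
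\end{equation}

It remains to impose the integrability of $\bar\tn'=\ker(\mu,\nu)$. Let $\Theta=\log(B/\tilde B)$. The forms $B^{-2}(\si_1(K)\der r+\si_2(K)\der s)$ and $\tilde B^{-2}(\si_1(K)\der r-\si_2(K)\der s)$ are closed. Hence $(\si_1/\Delta)_s=-\Theta_r\si_2/\Delta$ and $(\si_2/\Delta)_r=-\Theta_s\si_1/\Delta$. With this, $\mu\dz\nu\dz\der\nu=0$ becomes
$$DQ'-QD_r+ED_s=Q\,(D\Delta_r/\Delta-E\Theta_r)+D\,(E\Delta_s/\Delta-D\Theta_s).$$
By \eqref{de} the two parentheses equal $D_r$ and $E_s$. Together with the equation for $\mu$, we obtain
\begin{equation}\label{ode}
DQ'-2QD_r=[D,E]_s,\qquad EP'-2PE_s=[D,E]_r .
\end{equation}
All these relations are symmetric under $r\leftrightarrow s$, $P\leftrightarrow Q$, $p\leftrightarrow q$, $D\leftrightarrow-E$.

\begin{lemma}\label{odd}
Suppose that $Q$ is a nonzero polynomial of degree at most four.
\begin{itemize}
\item[(1)] The discriminant of $D$ with respect to $s$ is a constant multiple of $Q$.
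\item[(2)] If $D\not\equiv0$, then $q$ vanishes at every multiple root of $Q$, and the residue of $q\,\der r/Q$ at every simple root is an odd integer. Here $Q$ is regarded as a quartic and $q$ as a quadratic, so roots at infinity count.
\item[(3)] $D$ and $E$ do not both vanish identically. If one of them does, then $B$ and $H$ are products of a polynomial in $r$ and a polynomial in $s$.
\end{itemize}
The symmetric statements hold for $P$, $E$ and $p$.
\end{lemma}
\begin{proof}
Regard $D,E$ as quadratics in $s$, and let $(\,,)$ be the polarized discriminant. By \eqref{de}, both $D\pm E$ have discriminant $q^2$. So $(D,E)=0$ and $(D,D)+(E,E)=q^2$. Pairing \eqref{ode} with $D$ gives $(D,D)Q'=Q(D,D)'$, which is (1).

At a root $r_0$ of $Q$ write $D=(r-r_0)^j\hat D$ with $\hat D(r_0,\cdot)\neq0$. Then \eqref{ode} gives $(1-2j)Q'\hat D=[\hat D,E]_s$ at $r_0$. On $E^\perp$ the square of the operator $[\,\cdot\,,E]_s$ is multiplication by $(E,E)$. Hence $q(r_0)^2=(1-2j)^2Q'(r_0)^2$, which is (2).

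For (3), note that $D-E=BH\neq0$. Suppose $BH=\pm\tilde B\tilde H$, and let one of $B,H$ be irreducible. By unique factorization, $\tilde B\dz\tilde H=\pm B\dz H$. By \eqref{de}, $p=0$ or $q=0$. Then $B$ and $H$ have a common linear factor, a contradiction.
\end{proof}

We shall also need the following \emph{reality conditions}. Along a real integral curve of $k$, the solutions of $k^2u=-\phi_0\bar\phi_0u$ are $\Omega^{-1}$ times the linear polynomials. For a suitable affine parameter $t$ they are spanned by $\ex^{\pm it}$, and these two solutions correspond to the two roots of $\Pi$. So complex conjugation acts on the projective line of the curve as a reflection in a circle. It exchanges the two roots of $\Pi$, the roots of $B$ and $\tilde B$, and the roots of $H$ and $\tilde H$. In a coordinate which puts the roots of $\Pi$ at $0$ and $\infty$, the ratio of two conjugate points is positive.

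\subsection{One aligned direction}
\begin{proposition}
If $C=1$ and $\phi_2\equiv0$, then $g$ is of the form {\rm(C)}.
\end{proposition}
\begin{proof}
Here $Q_0=0\ne P_0$, so M\"obius transformations give $\Pi=r$. Write $B_s=b_1r+b_0$. Then $L=b_1r-b_0=2\Omega y$, and \eqref{pq} gives $Q=-2rL(2H-L)$. So $H$ depends on $r$ only, and $q=-B_sH$.

If $b_0b_1\ne0$, the residue of $q\,\der r/Q$ at the root of $L$ is $\frac12$. If $b_1=0$, the residues at the finite roots of $Q$ sum to $-\frac14$, and $q$ does not vanish at a finite double root. The case $b_0=0$ reduces to this one by $r\mapsto1/r$. So Lemma \ref{odd} gives $D\equiv0$, and after a shift of $s$ we have $B=sB_s$.

By \eqref{ind}, $\tilde B$ is proportional to $B_s$. The common root of $B$ and $\tilde B$ is then fixed by conjugation, so it is not $0$ or $\infty$. Up to a constant factor in $g$, we may thus take $B=s(r+1)$ and $L=r-1$. The real points have $r=\ex^{2it}$ with $t$ real.

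Write $H=h_0(r+1)+h_1(r-1)$, where $h_0\neq0$ by \eqref{ind}. Equations \eqref{ode} and \eqref{pp} give $P=2(h_1-1)s^2$. Define $v_1,v_2$ by $t_1L+t_2(3H-L)=(r-1)v_1+(r+1)v_2$, and put
$$\kappa=(1-2h_1)/h_0,\qquad \zeta=\log s-v_1+(1-h_1)v_2/h_0 .$$
By \eqref{cof}, $\mu$ is proportional to $\der\zeta+i\kappa T\der v_1$, and $\bar\mu$ is proportional to $\der v_2+iT\der v_1$. If $\kappa=0$, only one of these two conjugate directions is integrable, which is impossible.

So put $u=-i\kappa v_1$, $\zeta'=\kappa v_2$ and $\xi=-i/\kappa$. Then \eqref{cof} gives a constant multiple of the metric (C), with $\zeta'$ in place of $\bar\zeta$. The directions of $\der u$ and of $\der t+T(T-2\xi)\der u$ are real for all $t$, so $\der u$ and $\xi$ are real. The forms $\der\bar\zeta-T\der u$ and $\der\zeta'-T\der u$ are proportional and non-integrable, and they have the same differential. Hence they are equal. The constant factor is absorbed by a shift of $\zeta$.
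\end{proof}

For the converse, put $w=\ex^{2\zeta-\bar\zeta-2\xi u}$ and $n=\der\zeta-T\der u$. The coframe
$$\la=|w|^2\der u,\qquad\mu=w\cos t\;n,\qquad\nu=\der t+T(T-2\xi)\der u$$
has the connection
$$a=-n-\frac{T-\xi}{\cos^2t}\,\der u,\qquad b=-T\mu,\qquad c=\frac{\nu+(T-2\xi)\bar n}{w\cos t}.$$
Differentiation gives $F=\der\bar b$ and \eqref{em}, with
$$\phi_0=1,\qquad\phi_1=-\frac T{w\cos t},\qquad\phi_2=0,\qquad\Psi=\frac{2T(T-\xi)}{|w|^2\cos^2t}.$$

\subsection{No aligned direction}
\begin{proposition}
If $C=1$ and $\phi_2\neq0$, then $g$ is the metric {\rm(D)}.
\end{proposition}
\begin{proof}
{\bf Step one: the curve $\Pi=0$.} By \eqref{pot}, the form $\gamma/(\phi_0\phi_2)$ is closed. It has weight $(0,3)$, so one third of its value on $\bar X$ is a primitive $x$. Thus on $\cS$
\begin{equation}\label{xx}
\der x=\frac{[B,\Omega]_s}{Q_0}\der r+\frac{[B,\Omega]_r}{P_0}\der s,\qquad h=y+zx,\qquad \frac P{P_0}+\frac Q{Q_0}=-2v,
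\end{equation}
where $v=f^2+xy$, $y=\langle B,\Omega\rangle$ and $z=P_0Q_0/\Pi^2$. The middle equation shows that $x/\Omega$ is rational. So $\der x$ has no residues.

If $Q_0$ had four simple roots, then $\Omega[B,\Omega]_s$, which is cubic in $r$, would vanish at all of them. It would vanish identically, giving $Q_0=0$. So $Q_0$ has a multiple root, and the curve $\Pi=0$ in ${\mathbb P}^1\times{\mathbb P}^1$ is singular. Put a singular point at $(\infty,\infty)$. Then $\Pi$ has total degree at most two.

We now use M\"obius transformations, scaling and the exchange $r\leftrightarrow s$, so from here on $k$ is parallel to $\partial_r$ or to $\partial_s$. Since $P_0Q_0\ne0$, we can bring $\Pi$ either to the form $r^2+2\beta rs+s^2+\epsilon$, with $\beta^2\ne1$ and $\epsilon\in\{0,1\}$, or to one of the seven forms in the table below. (The form $r^2+2rs$ is equivalent to $rs+1$.)

In the first case let $b_1r+b_2s$ be the linear part of $B$. The residues give $b_1=\beta b_2$ and $b_2=\beta b_1$. So $B$ is even under $(r,s)\mapsto(-r,-s)$. Then so are $L$ and $H$, contrary to \eqref{ind}.

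In the other cases the table lists those $B$ for which $\der x$ has no residues, together with $x$ and $H$ as computed from \eqref{xx}. We write $\si=r+s$.
{\small
$$\begin{array}{c|c|c|c|c}
&\Pi&B&x/\Omega&H\\ \hline
1&rs&\text{any}&-4B(-r,-s)/\Pi&0\\
2&(r-s)^2+1&b_1rs+b_2\si+b_3&B+\frac13b_1\Pi&\frac43b_1\\
3&rs+1&b_1(rs+2)+b_2r+b_3s&4(b_2/s+b_3/r-b_1)&2b_1\\
4&r^2+2rs+1&b_1(rs+1)+b_2\si&b_2/r-b_1&2(b_1-b_2r)\\
5&r^2+s&b_1rs+b_2s+b_3r&2(b_1s-b_2r+b_3)-\frac43b_1\Pi&\frac13b_1s-b_2r-b_3\\
6&(1-\si)^2-4rs&b_1rs+b_2(1-\si)&\frac18b_1(1-\si)+\frac12b_2&b_1(1-\si)-4b_2\\
7&\si&b_1rs+b_2\si+b_3(r-s)+b_4&4B-\frac85b_1\si^2-\frac{16}3b_2\si&\frac25b_1\si-\frac43b_2
\end{array}$$}%
Scaling $B$ multiplies $g$ by a constant, so we put $b_1=1$ whenever $b_1\neq0$. The last equation in \eqref{xx} determines $P$ and $Q$ up to one separation constant. In the rest of this proof, $c$ and $c'$ denote constants.

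{\bf Step two: rows 1 to 5 do not occur.}
\begin{itemize}
\item In row 1, $H=0$. In row 2, $L+B$ and $H$ are both constant. Both rows contradict \eqref{ind}.
\item In row 3, \eqref{ind} requires $b_1=1$ and $(b_2,b_3)\ne0$. Then
$$v=4(b_2r+2b_3/r+b_3s+2b_2/s-1),$$
so $Q=-2r(b_2r^2+cr+2b_3)$, while $q=-2(r+b_3)$. If $b_3\ne0$, the residue at $r=0$ is $\frac12$. If $b_2\ne0$, the residue at the simple root $r=\infty$ is $0$. So $D\equiv0$, and by symmetry $E\equiv0$. This contradicts Lemma \ref{odd}.
\item In row 4, \eqref{ind} requires $b_1b_2\ne0$. Then $v=2b_2(r+1/r+s)-1-b_2^2$, and
\begin{align*}
Q&=-4b_2r(r^2+cr+1),& q&=-2(r+b_2)(1-b_2r),\\
P&=-4b_2(s^2-1)(s+c'),& p&=-4b_2-2(1+b_2^2)s .
\end{align*}
The residues at the simple roots $r=0$ and $s=\infty$ are $\frac12$ and $0$. Again $D\equiv E\equiv0$.
\item In row 5, $L=b_1s-2b_2r-b_3$ and
$$v=\tfrac43b_1b_2r^3+(b_2^2+\tfrac23b_1b_3)(2r^2+s)+\tfrac13b_1^2s^2-b_3^2.$$
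If $b_1=0$, then $b_2b_3\ne0$ by \eqref{ind}, so $B$ is irreducible. Here $P=2s(b_2^2s+c)$ and $p=b_3^2-b_2^2s$. The finite residues of $p\,\der s/P$ sum to $-\frac12$, and $p(0)\ne0$. This contradicts Lemma \ref{odd}.

If $b_1=1$, the residue at the simple root $s=\infty$ is $\frac12$. So $E\equiv0$ and $H$ is reducible, which gives $b_2=0$. Then $B=r(s+b_3)$, and $\tilde B$ is proportional to $s+b_3$.

If $k\parallel\partial_r$, the roots $0,\infty$ of $B,\tilde B$ have ratio $-1$ in the coordinate adapted to the roots $\pm\sqrt{-s}$ of $\Pi$. This violates the reality conditions.

Let $k\parallel\partial_s$. On any simple bivector $V^2-4UW=\bar V^2-4\bar U\bar W$. Since $E\equiv0$, it follows that $U(X,\bar X)W(X,\bar X)$ is real. So conjugation permutes the roots of $P$. It exchanges the root $s=\infty$ with $s=-r^2$. This would make $r$ constant, which is absurd.
\end{itemize}

{\bf Step three: row 6 does not occur.} Here $L+B=2b_1(1-\si)-4b_2$, so \eqref{ind} gives $b_1=1$. Write $\beta=b_2$. The polynomials $B,L,H$ are symmetric, so we may take $\tilde B=r-s$. We have $v=\frac18(r^2+s^2-2\si+1)-\beta^2$ and $Q=-r(r^2-2r+c)$. By \eqref{de},
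$$\tilde H=rs+(2\beta-\tfrac12)\si-4\beta^2+e(r-s)$$
for a constant $e$. The discriminant of $2D$ with respect to $s$ is
$$(24\beta-4+8e)r^3+(16\beta^2-28\beta+2-4e)r^2+\cdots .$$
By Lemma \ref{odd}(1), $8\beta^2+10\beta-3+6e=0$. The symmetric condition has $-e$ in place of $e$. So $e=0$ and $\beta\in\{\frac14,-\frac32\}$. The constant term of the discriminant is then $-2\beta(1-4\beta)(1-4\beta+8\beta^2)$. It must vanish, so $\beta=\frac14$, $H=-\si$ and $\tilde H=rs-\frac14$.

By symmetry let $k\parallel\partial_r$, and put $s=w^2$. The roots of $\Pi$ are $(w\pm1)^2$. In the adapted coordinate, the ratio of the roots of $\tilde H$ and $H$ is
$$(2w^2+2w-1)/(2w^2-2w-1).$$
This must be real, which forces $w$, and hence $s$, to be real on the spacetime. Then $\la(X)/\la(X+\bar X)=[B,L]_r/(3[B,H]_r)$ is real. Its real part is $\frac12$, so $[B,2L-3H]_r\equiv0$. As $B$ is irreducible, this contradicts \eqref{ind}.

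{\bf Step four: row 7.} Here $L=b_1\si-2b_2$, so $b_1b_2\ne0$. By a translation and a dilation we arrange $B=rs+3\si+\beta$. Then $L=\si-6$, $H=\frac25(\si-10)$, and we take $\tilde B=r-s$. We find
\begin{gather*}
v=-\tfrac45(r^3+s^3)+4(r^2+s^2)+\tfrac{12}5(\beta+10)\si-8\beta,\\
\tfrac52Q=r^3-5r^2-3(\beta+10)r+c,\qquad \tfrac52\tilde H=-rs+5\si+30+\beta+2e(r-s).
\end{gather*}
One quarter of the discriminant of $\frac52D$ is $-(4+e)r^3+(5-e-\beta)r^2+\cdots$. So $\beta=-15-6e$, and by symmetry $\beta=-15+6e$. Hence $e=0$ and $\beta=-15$. The same expression is then $-4(r-5)(r^2+15)$. This gives
$$\tfrac52Q=(r-5)(r^2+15),\qquad\tfrac52P=(s-5)(s^2+15).$$
With $\chi=-\frac32(t_1+t_2)$ and $\psi=\chi+t_1-t_2$, the coframe \eqref{cof} gives the holomorphic metric in (D).

By symmetry let $k\parallel\partial_r$. In the coordinate $\si$, the roots of $B,\tilde B,H,\tilde H$ are
$$(s^2+15)/(s+3),\qquad 2s,\qquad 10,\qquad (s^2+15)/(s-5).$$
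The reality conditions give $|s-5|^2=40$ and $|\si|^2=10(s+\bar s)$. This determines the action of the conjugation on $(r,s)$. The conjugation also exchanges $X$ with $\bar X$, and $\tn$ with $\bar\tn$. Two such conjugations differ by a translation of $(t_1,t_2)$. So the real slice is unique up to a translation, which only multiplies $g$ by a constant. It is the slice constructed in the next subsection.
\end{proof}

\subsection{Existence of the isolated solution}
Take the data of Step four. Define the coframe by \eqref{cof}, and define $f,\bar f,\phi_j,x$ by their values on $\cS$ and their weights. Put $J=rs-\si-15$ and $J'=2\si^2-5B$. We have
$$\tfrac52D=J\si-(s-5)(r^2+15),\qquad \tfrac52E=(r-5)(s^2+15)-J\si .$$
Substitution shows that the four null planes have the following first integrals:
\begin{equation}\label{fi}
\begin{array}{ll}
\bar\tn:\ \ \ex^{-\chi},\ \ex^{-\psi};\qquad&\tn:\ \ (s-5)\ex^{-\chi},\ (s^2+15)\ex^{-\psi};\\[2pt]
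\bar\tn':\ J\ex^{-\chi}/\si,\ J^2\ex^{-\psi}/J';\qquad&\tn':\ (r-5)\ex^{-\chi},\ (r^2+15)\ex^{-\psi}.
\end{array}
\end{equation}
A 2-form $\om$ of pure weight which vanishes on $\bar\tn$ is closed if the forms $i_K\om$ are closed on $\cS$ and \eqref{wt} holds there. So $\om_1$ and $\bar\om_1$ are closed by \eqref{sigs} and \eqref{de}. The forms $\om_0$ and $\om_2$ are closed because our $P$ and $Q$ satisfy \eqref{pp} and its mirror image.

{\bf The field equations.} Put $Y=f^{-3}X$. Equations \eqref{gam} hold with $\phi_0\phi_2\der x$ in place of $\gamma$. On $X$ and $\bar X$ this follows from the weights and \eqref{xx}. On $\cS$ the first equation is \eqref{ell}. The second is
$$f^2\partial_r\log(z/f^2)-2yx_r=-4[B,L]_s,$$
together with its mirror image, and it follows from $y=(2\si L-B)/(4\Omega^3)$ and $z=1/(16\si^2)$.

As $\om_1=\der i_X\om_1$ and $2(\om_0+\om_2)=\der i_X(\om_0+\om_2)$, we get
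$$\om_1=\der\big(f\der\phi_1-f\phi_0\phi_2\der x\big),\qquad 2(\om_0+\om_2)=\der\big(f^2\der\log(\phi_0\phi_2)-2y\,\der x\big).$$
Hence $\der x\dz V=-\der f\dz(\om_0+\om_2)=(b/\phi_0+c/\phi_2)\dz V$. So $\gamma=\phi_0\phi_2\der x$, and \eqref{gam} holds. Since $\om_0$ and $\om_2$ are closed, the left sides of \eqref{off} annihilate $\tn$ and $\tn'$, respectively. The second equation in \eqref{gam} therefore splits into the two equations \eqref{off}. Thus $\Der\phi=i_Y\bS$, and $\der F=i_Y(U\dz W+\frac12V\dz V)=0$.

In the normalized coframe we have $\cL_X\bS=3\bS$ and $X\phi=0$. So $\Gamma(Y)$ commutes with $\phi$, and $\Gamma(Y)=-\Psi\phi$ for some function $\Psi$. The computation in Lemma \ref{bia}, read backwards, gives $[R,\phi]=\Psi[\bS,\phi]$. Hence $R=\Psi\bS+\phi G$ for a 2-form $G$.

By the symmetry of the curvature, the selfdual part of $G$ is a multiple of $F$. It vanishes because $\tn$, being integrable, is principal. The Bianchi identity now reads $\beta\dz\bS+\phi\,\der G=0$, where $\beta=\der\Psi+3\Psi\vt-i_YG$. This gives $\beta\dz(V-\phi_1U)=0$, so $\beta=0$ and $\der G=0$. The complexified Einstein-Maxwell equations therefore hold.

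{\bf The real slice.} Let $n=(s^2+15)/(s-5)$. Define a holomorphic involution by
$$s^*=5+\frac{40}{s-5},\qquad\si^*=\frac{10n}\si,\qquad \ex^{\chi^*}=\frac{\sqrt{40}}{s-5}\ex^\chi,\qquad \ex^{\psi^*-\chi^*}=n\,\ex^{\chi-\psi}.$$
It exchanges $X$ and $\bar X$, and it satisfies $s+s^*=n$ and
\begin{align*}
r^*-5&=-\frac{10J}{(s-5)\si},& r^{*2}+15&=\frac{20nJ'}{(s-5)\si^2},\\
H^*&=\frac{10\tilde H}{(s-5)\si},& B^*&=-\frac{40n\tilde B}{(s-5)\si}.
\end{align*}
By \eqref{fi} it exchanges $\tn$ with $\bar\tn$, and $\tn'$ with $\bar\tn'$. Up to constant factors, it also exchanges
$$\ex^{\psi-\chi}H/B\ \leftrightarrow\ \ex^{\chi-\psi}\tilde H/\tilde B,\qquad f^2=\ex^{-\chi-\psi}B^2/\si\ \leftrightarrow\ \bar f^2=\ex^{\psi-3\chi}\tilde B^2/\si .$$
The first pair consists of constant multiples of $\om_1(X,\bar X)$ and $\bar\om_1(X,\bar X)$. A combination of $\la\dz\nu$ and $\mu\dz\bar\mu$ is determined by its contraction with $X+\bar X$. So by \eqref{wt} the involution exchanges $\om_1$ and $\bar\om_1$ up to constants. It therefore does the same to $V$ and $\bar V$, and it preserves $g$ up to a constant factor.

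All coefficients are real. Hence a constant multiple of $g$ is real on the 4-manifold where the involution agrees with complex conjugation, and this is the slice in (D). On it conjugation exchanges selfdual and antiselfdual forms, so the signature is Lorentzian. Since $y^2\not\equiv z$, the form $F$ is non-null. As the Ricci tensor is real, $G$ is a real constant multiple of the conjugate of $F$.

Along the real integral curves of $k$, the nonconstant functions $\si^{\pm1/2}$ have constant modulus. They solve the second order equation associated with \eqref{sachs}, so that equation is oscillatory and the constant is positive. Rescaling $F$ gives $G=\bar F$. Finally $\Psi\not\equiv0$, because $i_YG\ne0$.

This completes the proof of Theorem \ref{main}.

\end{document}
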